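\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\bn}{\mathbf n}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}

\begin{document}

\title[Matrix inversions from vanishing determinants]
{Elliptic Multidimensional Matrix Inversions\\ from Vanishing Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{33D67, 15A09}

\begin{abstract}
Rosengren and Schlosser found three multidimensional matrix inversions with
theta function entries, associated with the root systems $A_r$, $BC_r$ and
$C_r$. We give short direct proofs of all three. In each case, an
off-diagonal entry of the product of the two matrices is a determinant, or a
coefficient of one, whose columns are visibly dependent. The argument also
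shows that the first two inversions are special cases of an inversion for
arbitrary sequences of vectors.
\end{abstract}

\maketitle

\section{Introduction}

Many hypergeometric identities arise by applying the inverse of a triangular
matrix to a summation that is already known. A large part of the
one-dimensional inversions used for this purpose is covered by
Krattenthaler's inverse pair \cite{k}
\begin{equation}\label{ki}
f_{nk}=\frac{\prod_{t=k}^{n-1}(a_t-c_k)}{\prod_{t=k+1}^n(c_t-c_k)},\qquad
g_{kl}=\frac{a_l-c_l}{a_k-c_k}\,
\frac{\prod_{t=l+1}^k(a_t-c_k)}{\prod_{t=l}^{k-1}(c_t-c_k)}.
\end{equation}
Schlosser \cite{s} extended \eqref{ki} to matrices indexed by $\mathbb Z^r$,
and Warnaar \cite{w} extended it to theta functions. The main theorem of
Rosengren and Schlosser \cite[Theorem~3.1]{rs}, their elliptic $A_r$
inversion, contains both extensions. The same paper gives companion
inversions of types $BC_r$ and $C_r$. Our aim is a simpler proof of the main
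theorem, by a method that also proves the two companions.

In \cite{rs} the relation $fg=I$ is verified. For $A_r$ this is done by an
induction, adapted from work of Rains, which produces more zeroes than a
non-zero theta function of the given degree can have. The $BC_r$ inversion
follows by a limit, a substitution and Weierstrass' addition formula, or by
another induction. The $C_r$ inversion is proved by a different and longer
computation, based on a partial fraction identity of Gustafson.

We multiply the matrices in the other order. For $A_r$, an off-diagonal entry
of $gf$ is then the constant term in $u$ of a determinant whose first column
is $u$ times its second. For $C_r$, it is a determinant whose first column is
zero. There is no induction on the size of the sum and no counting of zeroes,
and we use neither the factorization theorem for theta functions nor any
addition or summation formula. Theta functions enter the $A_r$ proof only
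through the elliptic Vandermonde determinant, which we derive in a few lines.
What remains is a statement about arbitrary vectors, Lemma~\ref{vl}, which we
have not seen in the literature for $r>1$.

The method has several precedents. For $r=1$ it reduces to the known proof by
telescoping, see Bhatnagar \cite{b}, Warnaar \cite[Section~3]{w} and Ma
\cite{m}; the underlying sum is due to Macdonald \cite[Theorem~2.27]{bm}.
Rosengren and Schlosser remarked in \cite[Section~1]{rs1} that this proof
seemed hard to extend to several variables, and the present paper supplies
such an extension. In several variables, the closest earlier work is
Schlosser's treatment of the trigonometric case by Krattenthaler's operator
method \cite{k0,s}, see also \cite[Section~2]{ls}. It too uses first order
recurrences and generating functions, and it obtains $g$ from a determinant of
operators. Writing a multiple sum as a determinant of single sums is a
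standard device, see, e.g., \cite{gk}, and deducing orthogonality from the
singularity of such a determinant is familiar from multiparameter spectral
theory \cite{a}.

Section~\ref{ps} contains the facts we need on theta functions. The main
theorem is proved in Section~\ref{as}, and its companions in
Sections~\ref{bcs} and~\ref{cs}.

\section{Preliminaries}\label{ps}

\subsection{Theta functions}

For $|p|<1$, let
\[
\theta(x)=\prod_{j=0}^\infty(1-p^jx)(1-p^{j+1}/x),\qquad
\theta(xy^\pm)=\theta(xy)\theta(x/y).
\]
This function is holomorphic on $\mathbb C^*=\mathbb C\setminus\{0\}$. When
$p\neq0$, it is immediate from the product that
\begin{equation}\label{tp}
\theta(px)=\theta(1/x)=-x^{-1}\theta(x).
\end{equation}
In particular, $y\theta(x/y)$ changes sign when $x$ and $y$ are interchanged.

Scalar parameters lie in $\mathbb C^*$, and all statements carry the tacit
hypothesis that no denominator vanishes. The theorems below include the case
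$p=0$. Each of them is a family of finite identities, continuous in $p$ and in
the parameters, so in their proofs we may take $p\neq0$ and the scalar
parameters generic.

\subsection{Determinants}

We call a function of several variables alternating if it changes sign under
every transposition of the variables. The following fact is standard.

\begin{Lemma}\label{dl}
Let $V$ be a space of functions of one variable, with $\dim V\leq m$. Suppose
that $W(x_1,\dots,x_m)$ is alternating, is not identically zero, and belongs
to $V$ as a function of its first variable. Then $\dim V=m$ and, for any basis
$\phi_1,\dots,\phi_m$ of $V$, the function $W$ is a non-zero constant multiple
of $\det(\phi_j(x_i))$.
\end{Lemma}

\begin{proof}
The function $W$ belongs to $V$ in each variable. The coordinates of an
element of $V$ in a given basis are fixed linear combinations of its values,
so we can expand in one variable at a time to get
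$W=\sum\gamma_{j_1\dots j_m}\phi_{j_1}(x_1)\dotsm\phi_{j_m}(x_m)$. The
coefficients are unique, hence alternating in their indices, and they are not
all zero. Both claims follow.
\end{proof}

We apply this to the alternating function
\[
W_A(x_0,\dots,x_r)=\theta(x_0\dotsm x_r)\prod_{0\leq i<j\leq r}x_j\theta(x_i/x_j).
\]
By \eqref{tp}, as a function of $x_0$ it is a holomorphic solution on
$\mathbb C^*$ of $F(pz)=(-z)^{-r-1}F(z)$. For a Laurent series
$F=\sum_mF_mz^m$, this equation reads $F_{m+r+1}=(-1)^{r+1}p^mF_m$, so a
solution is determined by $F_0,\dots,F_r$. Hence there is a map
$\phi\colon\mathbb C^*\to\mathbb C^{r+1}$ such that
\begin{equation}\label{ev}
W_A(x_0,\dots,x_r)=\det\big(\phi(x_0),\dots,\phi(x_r)\big).
\end{equation}
Here and below, the arguments of $\det$ are the rows of the matrix. This is
the classical elliptic Vandermonde determinant. Up to normalization, it and
the two analogues used later can be found in \cite[Proposition~3.4]{rs2}.

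\section{Elliptic multidimensional matrix inversions}

For multi-indices in $\mathbb Z^r$, put $|\bk|=k_1+\dots+k_r$, and let
$\bk\leq\bn$ mean that $k_i\leq n_i$ for every $i$. Our matrices are
lower-triangular: the formula given for the entry in row $\bn$ and column
$\bk$ applies if $\bk\leq\bn$, and the entry is zero otherwise. Their diagonal
entries equal $1$. Thus $gf=I$ amounts to
\begin{equation}\label{gf}
\sum_{\bl\leq\bk\leq\bn}g_{\bn\bk}f_{\bk\bl}=0,\qquad \bl\leq\bn,\quad\bl\neq\bn.
\end{equation}
This also gives $fg=I$, since restricting all indices to a box turns $f$ and
$g$ into finite square matrices.

\subsection{The $A_r$ matrix inversion}\label{as}

The following is \cite[Theorem~3.1]{rs}, with names given to the recurring
factors.

\begin{Theorem}[the elliptic $A_r$ matrix inversion]\label{at}
Given sequences of scalars $a(t)$ and $c_1(t),\dots,c_r(t)$, $t\in\mathbb Z$,
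put
\begin{align*}
P_{\bk}(z)&=\theta\big(zc_1(k_1)\dotsm c_r(k_r)\big)
\prod_{j=1}^r\theta\big(z/c_j(k_j)\big),\\
D_{\bk}&=P_{\bk}\big(a(|\bk|)\big)\prod_{j=1}^rc_j(k_j)^j
\prod_{1\leq i<j\leq r}\theta\big(c_i(k_i)/c_j(k_j)\big).
\end{align*}
Then
\begin{equation}\label{pair}
f_{\bn\bk}=\frac{\prod\limits_{t=|\bk|}^{|\bn|-1}P_{\bk}(a(t))}
{\prod\limits_{i=1}^r\prod\limits_{t=k_i+1}^{n_i}P_{\bk}(c_i(t))},\qquad
g_{\bk\bl}=\frac{D_{\bl}}{D_{\bk}}\,
\frac{\prod\limits_{t=|\bl|+1}^{|\bk|}P_{\bk}(a(t))}
{\prod\limits_{i=1}^r\prod\limits_{t=l_i}^{k_i-1}P_{\bk}(c_i(t))}
\end{equation}
define a pair of inverse matrices.
\end{Theorem}

One recovers Schlosser's inversion \cite[Theorem~3.1]{s} for $p=0$ and
Warnaar's \cite[Lemma~3.2]{w} for $r=1$.

Observe that $D_{\bk}=W_A(a(|\bk|),c_1(k_1),\dots,c_r(k_r))$, and that
$P_{\bk}(z)$ agrees with $W_A(z,c_1(k_1),\dots,c_r(k_r))$ up to a non-zero
factor independent of $z$. That factor cancels from \eqref{pair}, where
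$P_{\bk}$ occurs equally often in numerator and denominator. By \eqref{ev},
Theorem~\ref{at} is therefore the next lemma, applied to the vectors
$\phi(a(t))$ and $\phi(c_j(t))$.

\begin{Lemma}\label{vl}
Given sequences of vectors $a(t)$ and $c_1(t),\dots,c_r(t)$ in
$\mathbb C^{r+1}$, put
\[
P_{\bk}(z)=\det\big(z,c_1(k_1),\dots,c_r(k_r)\big),\qquad
D_{\bk}=P_{\bk}\big(a(|\bk|)\big).
\]
Then \eqref{pair} defines a pair of inverse matrices.
\end{Lemma}

\begin{proof}
Fix $\bl$ and $\bn$ as in \eqref{gf}. The linear forms $P=P_{\bl}$ and
$Q=P_{\bn}$ satisfy
\begin{equation}\label{ends}
P(c_i(l_i))=Q(c_i(n_i))=0,\qquad 1\leq i\leq r.
\end{equation}
They are linearly independent, since for an $i$ with $l_i<n_i$ the numbers
$P(c_i(n_i))$ and $Q(c_i(l_i))$ occur in denominators of \eqref{pair} and so
are non-zero.

Directly from \eqref{pair},
\begin{equation}\label{term}
D_{\bn}\,g_{\bn\bk}f_{\bk\bl}=w_0(|\bk|)\,w_1(k_1)\dotsm w_r(k_r)
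\det\big(a(|\bk|),c_1(k_1),\dots,c_r(k_r)\big),
\end{equation}
where
\[
w_0(s)=\prod_{t=|\bl|}^{s-1}P(a(t))\prod_{t=s+1}^{|\bn|}Q(a(t)),\qquad
\frac1{w_i(s)}=\prod_{t=l_i+1}^{s}P(c_i(t))\prod_{t=s}^{n_i-1}Q(c_i(t)).
\]
These weights satisfy
\begin{align}
w_0(s)P(a(s))&=w_0(s+1)Q(a(s+1)), & |\bl|&\leq s<|\bn|,\label{r0}\\
w_i(s)P(c_i(s))&=w_i(s-1)Q(c_i(s-1)), & l_i&<s\leq n_i.\label{ri}
\end{align}
Let $S$ be the sum of the right-hand side of \eqref{term} over
$\bl\leq\bk\leq\bn$. We must show that $S=0$. As $S$ is a polynomial in the
vectors $a(t)$, we may assume that $P(a(t))Q(a(t))\neq0$ for all $t$, and then
extend $w_0$ so that \eqref{r0} holds for all $s\in\mathbb Z$.

With $u$ a formal variable, put
\[
v_0=\sum_{s\in\mathbb Z}w_0(s)u^{-s}a(s),\qquad
v_i=\sum_{s=l_i}^{n_i}w_i(s)u^sc_i(s),\quad 1\leq i\leq r.
\]
Since $v_1,\dots,v_r$ are finite sums, $\det(v_0,\dots,v_r)$ is a well-defined
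formal series. By multilinearity, its constant term is $S$. On the other hand,
\eqref{ends}, \eqref{r0} and \eqref{ri} say precisely that
\[
P(v_i)=u\,Q(v_i),\qquad 0\leq i\leq r.
\]
Choose coordinates on $\mathbb C^{r+1}$ of which the first two are $P$ and
$Q$; this multiplies the determinant by a non-zero constant. The first column
is now $u$ times the second. Hence the determinant vanishes, and $S=0$.
\end{proof}

\begin{Remark}
Only the terms of $v_0$ with $|\bl|\leq s\leq|\bn|$ contribute to $S$. The
others are included to avoid boundary terms. When $r=1$, the determinant in
\eqref{term} is proportional to $P(a(k))Q(c_1(k))-Q(a(k))P(c_1(k))$, and $S$ is
the telescoping sum mentioned in the introduction. The vectors $(a_t,1)$ and
$(c_t,1)$ then give \eqref{ki}.
\end{Remark}

\subsection{The $BC_r$ matrix inversion}\label{bcs}

Another choice of vectors in Lemma~\ref{vl} gives \cite[Theorem~3.4]{rs}.

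\begin{Theorem}[the elliptic $BC_r$ matrix inversion]
Given sequences of scalars $a(t)$ and $c_1(t),\dots,c_r(t)$, put
\[
P_{\bk}(z)=\prod_{j=1}^r\theta\big(c_j(k_j)z^\pm\big),\qquad
D_{\bk}=P_{\bk}\big(a(|\bk|)\big)\prod_{j=1}^rc_j(k_j)^{-j}
\prod_{1\leq i<j\leq r}\theta\big(c_j(k_j)c_i(k_i)^\pm\big).
\]
Then \eqref{pair} defines a pair of inverse matrices.
\end{Theorem}

\begin{proof}
The role of $W_A$ is now played by the alternating function
\[
W_{BC}(x_0,\dots,x_r)=\prod_{0\leq i<j\leq r}x_j^{-1}\theta(x_jx_i^\pm).
\]
As a function of $x_0$, it satisfies $F(1/z)=F(z)$ and
$F(pz)=(pz^2)^{-r}F(z)$, that is, $F_{-m}=F_m$ and $F_{m+2r}=p^{m+r}F_m$. A
solution is again determined by $F_0,\dots,F_r$. By Lemma~\ref{dl}, $W_{BC}$
has a representation of the form \eqref{ev}, and Lemma~\ref{vl} applies as
before.
\end{proof}

\subsection{The $C_r$ matrix inversion}\label{cs}

The last inversion is \cite[Theorem~3.5]{rs}, which for $p=0$ goes back to
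\cite[Theorem~4.1]{s}. No factor depends on $|\bk|$ here, so the variable $u$
is not needed.

\begin{Theorem}[the elliptic $C_r$ matrix inversion]
Given a scalar $b$ and sequences of scalars $c_1(t),\dots,c_r(t)$, put
$C_{\bk}=c_1(k_1)\dotsm c_r(k_r)$ and
\[
P_{\bk}(z)=\theta(zC_{\bk}/b)\prod_{j=1}^r\theta\big(z/c_j(k_j)\big),\qquad
P^*_{\bk}(z)=\theta(zb/C_{\bk})\prod_{j=1}^r\theta\big(zc_j(k_j)\big).
\]
Let $D_{\bk}=W_C(c_1(k_1),\dots,c_r(k_r))$, where
\[
W_C(x_1,\dots,x_r)=\prod_{j=1}^rx_j\theta(x_j^2)
\prod_{1\leq i<j\leq r}x_i\theta(x_jx_i^\pm).
\]
Then
\[
f_{\bn\bk}=\prod_{i=1}^r\frac{\prod_{t=k_i}^{n_i-1}P^*_{\bk}(c_i(t))}
{\prod_{t=k_i+1}^{n_i}P_{\bk}(c_i(t))},\qquad
g_{\bk\bl}=\frac{D_{\bl}}{D_{\bk}}
\prod_{i=1}^r\frac{\prod_{t=l_i+1}^{k_i}P^*_{\bk}(c_i(t))}
{\prod_{t=l_i}^{k_i-1}P_{\bk}(c_i(t))}
\]
define a pair of inverse matrices.
\end{Theorem}

\begin{proof}
Let $V$ be the space of holomorphic functions on $\mathbb C^*$ such that
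\[
F(pz)=z^{-2r-2}F(z)=-F(1/z),
\]
that is, $p^mF_m=F_{m+2r+2}=-F_{-m}$. Such a function is determined by
$F_0,\dots,F_{2r+1}$, and it satisfies $F_0=F_{r+1}=0$ and $F_{2r+2-j}=-F_j$.
Thus $\dim V\leq r$. By \eqref{tp}, the substitutions $z\mapsto pz$ and
$z\mapsto1/z$ multiply $z\theta(z^2)$ by $z^{-4}$ and $-z^{-4}$, respectively,
and both multiply $z\theta(xz^\pm)$ by $z^{-2}$. So the alternating function
$W_C$ belongs to $V$ as a function of $x_1$.

Fix $\bl$ and $\bn$ as in \eqref{gf}, write $P=P_{\bl}$, $P^*=P^*_{\bl}$,
$Q=P_{\bn}$, $Q^*=P^*_{\bn}$, and put
\[
\psi=P^*Q-PQ^*.
\]
From \eqref{tp} we get $P^*_{\bk}(z)=b(-z)^{r+1}P_{\bk}(1/z)$ and
\[
P_{\bk}(pz)=b(-z)^{-r-1}P_{\bk}(z),\qquad
P^*_{\bk}(pz)=b^{-1}(-z)^{-r-1}P^*_{\bk}(z),
\]
whence $\psi\in V$. The equations \eqref{ends} still hold. If $l_i<n_i$, then
$\psi(c_i(l_i))=(P^*Q)(c_i(l_i))$ is non-zero for generic parameters. We can
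therefore use Lemma~\ref{dl} to write $W_C=\gamma\det(\phi_j(x_i))$, with
$\gamma$ a constant and $\phi_1=\psi$.

Now $D_{\bn}\,g_{\bn\bk}f_{\bk\bl}=w_1(k_1)\dotsm w_r(k_r)D_{\bk}$, where
\[
w_i(s)=\prod_{t=l_i}^{s-1}\frac{P^*(c_i(t))}{P(c_i(t+1))}
\prod_{t=s}^{n_i-1}\frac{Q^*(c_i(t+1))}{Q(c_i(t))}.
\]
By multilinearity,
\[
D_{\bn}\sum_{\bl\leq\bk\leq\bn}g_{\bn\bk}f_{\bk\bl}
=\gamma\det_{1\leq i,j\leq r}\Bigg(\sum_{s=l_i}^{n_i}w_i(s)\phi_j(c_i(s))\Bigg).
\]
For $l_i\leq s<n_i$ we have
$w_i(s)(P^*Q)(c_i(s))=w_i(s+1)(PQ^*)(c_i(s+1))$. The entries in the first
column therefore telescope:
\[
\sum_{s=l_i}^{n_i}w_i(s)\psi(c_i(s))
=w_i(n_i)(P^*Q)(c_i(n_i))-w_i(l_i)(PQ^*)(c_i(l_i)).
\]
Both terms on the right vanish by \eqref{ends}. The first column is zero,
which proves \eqref{gf}.
\end{proof}

\end{document}
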